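\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\pd}{\partial}
\newcommand{\cor}[1]{\langle {#1} \rangle}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Type A Singularities and the Linearized KdV Hierarchy]
{Crepant Resolutions of Type A Singularities and the Linearized KdV Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
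We give a short proof of Zhou's formula for the stationary Gromov-Witten potential of
$[\bC^2/\bZ_n]$ in all genera, which yields the stationary Crepant Resolution Conjecture
for type A surface singularities.
The intersection numbers that enter are read off from the top-order terms of the
linearized KdV hierarchy, so no formula for $n$-point functions is needed.
The theorem then follows from one finite Fourier transform.
\end{abstract}
\maketitle

\section{Introduction}

The quantum McKay correspondence predicts that an orbifold and a crepant resolution
of its coarse space have equivalent Gromov-Witten theories.
In the Crepant Resolution Conjecture (CRC) of Ruan \cite{Rua} and Bryan-Graber \cite{Bry-Gra},
the equivalence consists of an analytic continuation and a change of variables.
The basic examples are the orbifolds $[\bC^2/\bZ_n]$ and the minimal resolutions of the
$A_{n-1}$ singularities.
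In genus zero they were treated for $n=3$ by Bryan-Graber-Pandharipande \cite{Bry-Gra-Pan}
and for all $n$ by Coates-Corti-Iritani-Tseng \cite{Coa-Cor-Iri-Tse}.
In arbitrary genus, Maulik \cite{Mau} determined the reduced invariants of the resolution,
and Zhou \cite{Zho} determined the stationary invariants of the orbifold and showed that the two agree.

Later work has extended the correspondence.
Hu \cite{Hu} deduced a version for ancestor potentials from the genus zero case of \cite{Zho}
by means of tautological relations, and recovered higher genus results of \cite{Zho} in this way.
Givental's quantization formalism gives the all genera CRC with descendants
for the threefolds $[\bC^2/\bZ_n]\times\bC$ (Brini-Cavalieri-Ross \cite{Bri-Cav-Ros})
and for surface singularities of type D (Brini-Ma \cite{Bri-Ma}).
The aim of this paper is a short direct proof of the main theorem of \cite{Zho}.

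Fix $n\geq 2$ and put
\[
\xi=e^{2\pi\sqrt{-1}/n},\qquad \gamma_k=\frac{1}{4^k(2k+1)!!}.
\]
Let $F_g$ be the genus $g$ stationary potential function of $[\bC^2/\bZ_n]$, recalled in
\S\ref{sec:Def}. It depends on the equivariant parameter $t$ and on the products $x_{a,k}u_a$,
where $1\leq a\leq n-1$ and $k\geq 0$. For $1\leq j\leq n-1$ and $1\leq p\leq q\leq n-1$, set
\begin{equation}\label{eqn:Change}
y_{j,k}=\frac{2\sqrt{-1}}{n}\sum_{a=1}^{n-1}\sin\frac{a\pi}{n}\cdot\xi^{ja}x_{a,k}u_a,
\qquad y_{p\to q,k}=\sum_{j=p}^q y_{j,k}.
\end{equation}
We write $[z^g]$ for the operation of taking the coefficient of $z^g$.

\begin{Theorem}[Zhou]\label{thm:Main}
For every $g\geq0$, the series
\begin{equation}\label{eqn:Phi}
\Phi_g=(-1)^g\,2t\,[z^g]\sum_{d=1}^\infty d^{2g-3}\sum_{1\leq p\leq q\leq n-1}
\biggl(\xi^{q-p+1}\exp\sum_{k\geq0}\gamma_kz^ky_{p\to q,k}\biggr)^d
\end{equation}
continues analytically to a neighborhood of $y=0$, and $F_g-\Phi_g$ is a polynomial in the
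$y_{j,k}$ of degree at most $3$. For $g\geq1$ its degree is at most $2$.
\end{Theorem}

Like Zhou, we use the Mumford relation to reduce each invariant to an integral of one Chern
character, and we expand that class by Grothendieck-Riemann-Roch (GRR), a strategy going back to
Faber \cite{Fab} and Tseng \cite{Tse}.
The real work lies in evaluating the resulting alternating sums of $\psi$-integrals.
For this, \cite{Zho} quotes three theorems of Liu-Xu, which rest on their recursive formula for
$n$-point functions \cite{Liu-Xu2, Liu-Xu3}; that formula is in turn derived from the
Witten-Kontsevich theorem by a lengthy verification.
A seven-fold summation then produces \eqref{eqn:Phi}.

We replace all of this by the following observation.
The generating series of $\psi$-integrals with one distinguished marking solves the
\emph{linearized} KdV hierarchy, and its initial value is a plane wave.
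Its leading behavior therefore depends only on the top-order terms
$\gamma_k\pd^{2k+1}$ of the flows.
This evaluates the separating terms of the GRR formula, and it explains why the answer is a
product of the constants $\gamma_k$.
The nonseparating term needs no evaluation, because the case $n=1$ of the same formula
forces it to vanish.
The outcome is a closed formula for each invariant (Proposition \ref{prop:Closed}),
which we compare directly with a Taylor coefficient of \eqref{eqn:Phi}.

The results used without proof are the Mumford relation, the GRR formula, and the
Witten-Kontsevich theorem together with the string equation and the one-point numbers.
Each is stated where it is needed.
We do not discuss the three-dimensional results of \cite{Zho}.

\section{Stationary Invariants of $[\bC^2/\bZ_n]$}

In this section we compute the coefficients of $F_g$.

\subsection{Correlators and the potential function}\label{sec:Def}

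A generator $\omega$ of $\bZ_n$ acts on $\bC^2$ with eigenvalues $\xi$ and $\xi^{-1}$, and
$\bC^*$ acts by scalars. Let $a=(a_1,\dots,a_m)$, where $1\leq a_i\leq n-1$ and
$A=a_1+\cdots+a_m$ is divisible by $n$, and assume that
\[
N:=2g-2+m>0 .
\]
Let $\Mbar_{g,a}$ be the moduli space of genus $g$ twisted stable maps to $\cB\bZ_n$ with
monodromies $\omega^{a_1},\dots,\omega^{a_m}$. The forgetful map
$\rho:\Mbar_{g,a}\to\Mbar_{g,m}$ has degree $n^{2g-1}$ \cite{Jar-Kim},
and we put $\bpsi_i=\rho^*\psi_i$.
On the universal curve $\pi$, the character $\omega\mapsto\xi$ defines a line bundle $L$,
of age $a_i/n$ at the $i$-th marking.
Both $R^0\pi_*L$ and $R^0\pi_*L^{-1}$ vanish, so $\bF=R^1\pi_*L$ and $\bF'=R^1\pi_*L^{-1}$
are vector bundles. Their ranks are
\[
r=g-1+A/n,\qquad r'=N-r .
\]
Write $c_t(V)=\sum_j t^{\rank V-j}c_j(V)$.
For $k_1+\cdots+k_m=g$, the stationary correlators are defined by localization:
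\begin{equation}\label{eqn:Cor}
\Bigl\langle\prod_{i=1}^m\tau_{k_i}(e_{a_i})\Bigr\rangle_g
=\int_{\Mbar_{g,a}}c_t(\bF)\,c_t(\bF')\prod_{i=1}^m\bpsi_i^{k_i}.
\end{equation}
The stationary potential function of \cite{Zho} is
\[
F_g=\sum_{m}\frac{1}{m!}\sum_{\substack{1\leq a_1,\dots,a_m\leq n-1\\ n\mid A}}\;
\sum_{k_1+\cdots+k_m=g}
\Bigl\langle\prod_{i=1}^m\tau_{k_i}(e_{a_i})\Bigr\rangle_g\prod_{i=1}^m x_{a_i,k_i}u_{a_i}.
\]
As $\dim\Mbar_{g,a}=g+N-1$, only the coefficient of $t$ in $c_t(\bF)c_t(\bF')$ contributes to
\eqref{eqn:Cor}.

\subsection{Reduction to one Chern character}

The Mumford relation states that $c(\bE)c(\bE^\vee)=1$ for the Hodge bundle $\bE$ \cite{Mum},
and likewise that $c(\bF)c(\bF'^\vee)=1$ \cite[Proposition 3.2]{Bry-Gra-Pan}.
The next lemma is the first step of \cite{Zho}; we include a proof.

\begin{lemma}\label{lm:Chern}
Let $V$, $V'$ be vector bundles of ranks $r$, $r'$ with $c(V)c(V'^\vee)=1$, and let $N=r+r'$.
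Then $\ch_d(V)=0$ for $d\geq N$. If $N\geq2$, the coefficient of $t$ in $c_t(V)c_t(V')$ is
$2(-1)^{r-1}(N-1)!\,\ch_{N-1}(V)$.
\end{lemma}

\begin{proof}
Put $P(t)=c_t(V)$ and $Q(t)=c_t(V')$, so that $P(t)Q(-t)=(-1)^{r'}t^N$.
Multiplying this by $P'(t)/P(t)=\sum_{d\geq0}(-1)^dd!\,\ch_d(V)t^{-d-1}$ gives
\[
P'(t)Q(-t)=(-1)^{r'}\sum_{d\geq0}(-1)^dd!\,\ch_d(V)\,t^{N-1-d}.
\]
The left side is a polynomial, which proves the first claim. Its constant term is
$P'(0)Q(0)=(-1)^{r-1}(N-1)!\,\ch_{N-1}(V)$.
For $N\geq2$ the product $P(t)Q(-t)$ has no linear term, so $P(0)Q'(0)=P'(0)Q(0)$.
\end{proof}

\subsection{Intersection numbers from the linearized KdV hierarchy}

Let $\cor{\tau_{k_1}\cdots\tau_{k_m}}$ be the integral of $\prod_i\psi_i^{k_i}$ over
$\Mbar_{h,m}$, where $h$ is determined by $\sum_i k_i=3h-3+m$. It is zero if there is no such $h$.
For any sequence $K=(k_1,\dots,k_m)$ of nonnegative integers, $m\geq0$, define
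$\gamma_K=\prod_i\gamma_{k_i}$, $d(K)=\sum_i(2k_i+1)$, and
\begin{equation}\label{eqn:Psi}
\Psi_K(w)=\sum_{l\geq0}w^{l+2}\cor{\tau_l\tau_{k_1}\cdots\tau_{k_m}}+
\begin{cases}
1,&m=0,\\
(-1)^{k_1}w^{1-k_1},&m=1,\\
0,&m\geq2.
\end{cases}
\end{equation}
The added terms are the usual conventions for unstable genus zero correlators, as in
\cite{Liu-Xu3, Zho}. With them, the one-point formula $\cor{\tau_{3h-2}}=1/(24^hh!)$ \cite{Wit}
and the string equation read
\begin{equation}\label{eqn:String}
\Psi_\emptyset=e^{w^3/24},\qquad \Psi_{K,0}=w\Psi_K+\sum_{i=1}^m\Psi_{K-\delta_i}.
\end{equation}
Here $K-\delta_i$ is $K$ with $k_i$ lowered by one, and $\Psi$ is zero if an index is negative.
The added terms are exactly what makes the second identity valid for $m=0$ and $m=1$.

Let $\cF=\cor{\exp\sum_k s_k\tau_k}\in\bQ[[s_0,s_1,\dots]]$, $\pd=\pd/\pd s_0$ and $U=\pd^2\cF$.
The Witten-Kontsevich theorem \cite{Wit, Kon} states that $\pd U/\pd s_k=\pd R_{k+1}$, where the
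$R_k$ are the polynomials in $U,\pd U,\pd^2U,\dots$ without constant term determined by
\[
R_1=U,\qquad (2k+1)\,\pd R_{k+1}=(\pd U)R_k+2U\,\pd R_k+\tfrac14\,\pd^3R_k .
\]
Since $\gamma_0=1$ and $(2k+1)\gamma_k=\frac14\gamma_{k-1}$, induction on $k$ gives
\begin{equation}\label{eqn:KdV}
\frac{\pd U}{\pd s_k}=\gamma_k\,\pd^{2k+1}U+\bigl(\text{a polynomial in }U,\pd U,\dots,\pd^{2k}U\bigr).
\end{equation}
This is all we shall use about the hierarchy.

\begin{proposition}\label{prop:Wave}
For every $K$, the series $e^{-w^3/24}\Psi_K(w)$ is a Laurent polynomial whose term of highest
degree is $\gamma_Kw^{d(K)}$.
\end{proposition}

\begin{proof}
Apply the derivation $\sum_l w^l\pd/\pd s_l$ to \eqref{eqn:KdV}. We find that
$V=\sum_lw^l\,\pd U/\pd s_l$ satisfies linear equations
\[
\frac{\pd V}{\pd s_k}=D_kV,\qquad D_k=\gamma_k\,\pd^{2k+1}+\text{terms of lower order in }\pd,
\]
where the coefficients of $D_k$ lie in $\bQ[[s]]$ and do not involve $w$.
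Iterating, we get
\begin{equation}\label{eqn:DK}
\frac{\pd^mV}{\pd s_{k_1}\cdots\pd s_{k_m}}=D_KV,\qquad
D_K=\gamma_K\,\pd^{d(K)}+\text{terms of lower order in }\pd,
\end{equation}
again with coefficients in $\bQ[[s]]$. Indeed, one can take $D_{K,k}=D_KD_k+\pd D_K/\pd s_k$,
where the last operator is obtained by differentiating the coefficients of $D_K$.

Now set $s=0$. The left side of \eqref{eqn:DK} becomes $w^{-2}\Psi_{K,0,0}$, while
\eqref{eqn:String} gives $\pd^jV|_{s=0}=w^je^{w^3/24}$ for all $j\geq 0$.
Hence $e^{-w^3/24}\Psi_{K,0,0}$ is a polynomial with leading term $\gamma_Kw^{d(K)+2}$.
Two applications of the string equation give
\[
w^2\Psi_K=\Psi_{K,0,0}-2w\sum_i\Psi_{K-\delta_i}-\sum_{i,j}\Psi_{K-\delta_i-\delta_j}.
\]
By induction on $\sum_ik_i$, the two sums contribute $e^{w^3/24}$ times a Laurent polynomial
of degree less than $d(K)$. The claim follows.
\end{proof}

For example, $\Psi_{(1)}=e^{w^3/24}(w^3/12-1)$ and $\Psi_{(2)}=e^{w^3/24}(w^5/240+w^{-1})$.
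The statement of Proposition \ref{prop:Wave} is a reformulation of a theorem of Liu-Xu on
normalized $n$-point functions \cite[\S3]{Liu-Xu2}; what differs here is the proof.
The products $\gamma_K$ also occur in the topological recursion relations of
Janda-Wang \cite{Jan-Wan}.

\subsection{Evaluation of the Hurwitz-Hodge integrals}

Let $N\geq2$, and define the Bernoulli polynomials by
$ve^{xv}/(e^v-1)=\sum_jB_j(x)v^j/j!$, with $B_j=B_j(0)$.
For $c\in\bZ$ put $b(c)=B_N(\{c/n\})$, where $\{\cdot\}$ is the fractional part.
The reflection and multiplication formulas for $B_N(x)$ give
\begin{equation}\label{eqn:Bern}
b(-c)=(-1)^Nb(c),\qquad \sum_{c=0}^{n-1}b(c)=n^{1-N}B_N .
\end{equation}
For $J\subset[m]=\{1,\dots,m\}$ write $a_J=\sum_{j\in J}a_j$.

We use the GRR formula of Chiodo \cite{Chi} and Tseng \cite{Tse}, pushed forward to
$\Mbar_{g,m}$ as in \cite[Corollary 4]{JPPZ}.
It holds for all $n\geq1$ and all $a_i\in\{0,\dots,n-1\}$ with $n\mid A$, and reads
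\begin{equation}\label{eqn:GRR}
\begin{split}
\frac{N!}{n^{2g-1}}\,\rho_*\ch_{N-1}(R\pi_*L)
={}&B_N\kappa_{N-1}-\sum_{i=1}^mb(a_i)\psi_i^{N-1}\\
&+\frac12\sum_{h,\;I\sqcup J=[m]}b(a_J)\,(\iota_{h,I})_*\epsilon
+\frac1{2n}\sum_{c=0}^{n-1}b(c)\,\iota_*\epsilon .
\end{split}
\end{equation}
Here $\kappa_{N-1}$ is the push-forward of $\psi_{m+1}^N$ from $\Mbar_{g,m+1}$, and
$\epsilon=\sum_{l+l'=N-2}\psi_\bullet^{l}(-\psi_\circ)^{l'}$.
The maps $\iota_{h,I}$ and $\iota$ glue $\bullet$ to $\circ$. Their domains are
$\Mbar_{h,I\cup\{\bullet\}}\times\Mbar_{g-h,J\cup\{\circ\}}$ and
$\Mbar_{g-1,[m]\cup\{\bullet,\circ\}}$, and terms with an empty domain are omitted.
The case $n=1$ is Mumford's formula \cite{Mum, Fab}.

\begin{proposition}\label{prop:Closed}
Let $a$ be as in \S\ref{sec:Def}, and let $K=(k_1,\dots,k_m)$ have sum $g$.
If $m\geq3$ and $N=2g-2+m\geq2$, then
\begin{equation}\label{eqn:Closed}
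\Bigl\langle\prod_{i=1}^m\tau_{k_i}(e_{a_i})\Bigr\rangle_g
=(-1)^r\,t\,\frac{n^{2g-1}\gamma_K}{N}\sum_{J\subset[m]}(-1)^{|J|}\,b(a_J).
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{eqn:GRR} against $\prod_i\psi_i^{k_i}$, and write $\Psi_I$ for the series
\eqref{eqn:Psi} of the subsequence $(k_i)_{i\in I}$. The first three terms on the right add up to
\begin{equation}\label{eqn:Sep}
\frac12\sum_{I\sqcup J=[m]}b(a_J)\,[w^{N+2}]\,\Psi_I(w)\Psi_J(-w).
\end{equation}
To see this, note first that products of two stable correlators in \eqref{eqn:Sep} give the third
term; their genera add up to $g$ for dimension reasons.
The unstable part of $\Psi_J(-w)$ is $1$ for $J=\emptyset$ and $-w^{1-k_j}$ for $J=\{j\}$, so it gives
one half of the $\kappa$ term and one half of each $\psi$ term.
The unstable part of $\Psi_I(w)$ gives the other halves, since by \eqref{eqn:Bern} the summand is
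symmetric in $I$ and $J$. Two unstable parts never meet, as $m\geq3$.

In $\Psi_I(w)\Psi_J(-w)$ the exponentials of Proposition \ref{prop:Wave} cancel.
What remains is a Laurent polynomial of degree $d(K)=2g+m=N+2$, with leading coefficient
$(-1)^{|J|}\gamma_K$. Using \eqref{eqn:Bern} for the last term of \eqref{eqn:GRR}, we obtain
\begin{equation}\label{eqn:Both}
\frac{N!}{n^{2g-1}}\int_{\Mbar_{g,a}}\ch_{N-1}(R\pi_*L)\prod_i\bpsi_i^{k_i}
=\frac{\gamma_K}{2}\sum_{J\subset[m]}(-1)^{|J|}b(a_J)+\frac{B_N\Lambda}{2n^N},
\end{equation}
where $\Lambda=\int_{\Mbar_{g,m}}\iota_*\epsilon\cdot\prod_i\psi_i^{k_i}$ depends on neither $n$
nor $a$.

The derivation of \eqref{eqn:Both} is equally valid for $n=1$ and $a=(0,\dots,0)$.
In that case $R\pi_*L=\cO-\bE^\vee$, and the left side vanishes by Lemma \ref{lm:Chern}
applied to $V=V'=\bE$, because $N-1\geq\max(2g,1)$.
The sum over $J$ is $B_N\sum_J(-1)^{|J|}=0$. Therefore $B_N\Lambda=0$.

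Return to the given $n$ and $a$, for which $R\pi_*L=-\bF$.
Lemma \ref{lm:Chern} applied to $\bF$ and $\bF'$ now turns \eqref{eqn:Both} into
\eqref{eqn:Closed}.
\end{proof}

The idea of using the vanishing of $\ch_d(\bE)$ to relate separating and nonseparating sums
appears in \cite{Liu-Xu1}.

\section{The Potential Function and the Crepant Resolution Conjecture}

In this section we identify \eqref{eqn:Closed} with a Taylor coefficient of $\Phi_g$,
and then recall how the CRC follows.

\subsection{Polylogarithms at roots of unity}

The polylogarithm $\Li_s(x)=\sum_{d\geq1}x^d/d^s$ extends analytically to
$\bC\setminus[1,\infty)$ and satisfies $x\Li_s'(x)=\Li_{s-1}(x)$.
We need two classical identities; compare \cite[\S3]{Zho}.

\begin{lemma}\label{lm:Fourier}
Let $N\geq2$. For $1\leq l\leq n-1$ and $c\in\bZ$,
\[
\Li_{1-N}(\xi^{-l})=(-1)^N\Li_{1-N}(\xi^l),\qquad
N\sum_{l=1}^{n-1}\xi^{-lc}\Li_{1-N}(\xi^l)=B_N-n^Nb(c).
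\]
\end{lemma}

\begin{proof}
We may assume $0\leq c<n$. For $l\not\equiv0 \pmod n$, the coefficient of $v^{N-1}$ in
$(1-\xi^le^v)^{-1}=1+\Li_0(\xi^le^v)$ is $\Li_{1-N}(\xi^l)/(N-1)!$.
Take the coefficient of $v^{N-1}$ in the two identities
\[
\frac1{1-\xi^le^v}+\frac1{1-\xi^{-l}e^{-v}}=1,\qquad
\sum_{l=0}^{n-1}\frac{\xi^{-lc}}{1-\xi^le^v}=\frac{ne^{cv}}{1-e^{nv}},
\]
the second of which follows by expanding in powers of $e^v$.
In it, the term $l=0$ contributes $-B_N/N!$ and the right side contributes $-n^Nb(c)/N!$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Put $\zeta=e^{\pi\sqrt{-1}/n}$, and for $p\in\bZ/n\bZ$ define
\[
T_p=\frac1n\sum_{a=1}^{n-1}\sum_{k\geq0}\zeta^{(2p+1)a}\,\gamma_kz^k\,x_{a,k}u_a .
\]
Since $2\sqrt{-1}\sin(a\pi/n)\,\xi^{ja}=\zeta^{(2j+1)a}-\zeta^{(2j-1)a}$, the sum
$\sum_k\gamma_kz^ky_{p\to q,k}$ telescopes to $T_q-T_{p-1}$.
The series \eqref{eqn:Phi} converges when all $y_{j,0}$ have negative real part, and after
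shifting $p$ by one it becomes
\[
\Phi_g=(-1)^g\,2t\,[z^g]\sum_{0\leq p<q\leq n-1}\Li_{3-2g}\bigl(\xi^{q-p}e^{T_q-T_p}\bigr).
\]
As $\xi^{q-p}\neq1$, this expression is analytic near $y=0$.

Fix $m\geq3$ with $N=2g-2+m\geq2$. The part of $\Phi_g$ of degree $m$ is
\[
\frac{(-1)^g\,2t}{m!}\,[z^g]\sum_{0\leq p<q\leq n-1}\Li_{1-N}(\xi^{q-p})\,(T_q-T_p)^m .
\]
By Lemma \ref{lm:Fourier} and $N\equiv m\pmod2$, the summand is symmetric in $p$ and $q$.
So we may drop the factor $2$ and sum over all pairs $(p,p+l)$ with $p\in\bZ/n\bZ$ and
$1\leq l\leq n-1$. Now expand the $m$-th power of
\[
T_{p+l}-T_p=\frac1n\sum_{a,k}\zeta^{(2p+1)a}(\xi^{la}-1)\,\gamma_kz^k\,x_{a,k}u_a .
\]
The result is $\frac1{m!}\sum C(a,K)\prod_ix_{a_i,k_i}u_{a_i}$, summed over
$a\in\{1,\dots,n-1\}^m$ and over $K$ with $k_1+\cdots+k_m=g$, where
\[
C(a,K)=\frac{(-1)^g\,t\,\gamma_K}{n^m}\cdot\sum_{p=0}^{n-1}\zeta^{(2p+1)A}\cdot
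\sum_{l=1}^{n-1}\Li_{1-N}(\xi^l)\prod_{i=1}^m(\xi^{la_i}-1).
\]
The sum over $p$ is zero unless $n\mid A$, in which case it is $n(-1)^{A/n}$.
In that case $\prod_i(\xi^{la_i}-1)=\sum_J(-1)^{|J|}\xi^{-la_J}$.
By Lemma \ref{lm:Fourier} and $\sum_J(-1)^{|J|}=0$, the sum over $l$ then equals
\[
-\frac{n^N}{N}\sum_{J\subset[m]}(-1)^{|J|}b(a_J).
\]
Since $N+1-m=2g-1$ and $r=g-1+A/n$, we conclude that $C(a,K)$ is the right side of
\eqref{eqn:Closed}.

Thus $F_g$ and $\Phi_g$ agree in every degree $m\geq4$, and also in degree $3$ when $g\geq1$.
Both involve only the finitely many variables with $k\leq g$, so their difference is a polynomial
of the stated degree in the $x_{a,k}u_a$. It is one in the $y_{j,k}$ as well, because
\eqref{eqn:Change} is invertible: its matrix is the product of the Vandermonde matrix
$(\xi^{ja})_{1\leq j,a\leq n-1}$ and an invertible diagonal matrix. \qed

\subsection{Comparison with the minimal resolution}

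Let $E_1,\dots,E_{n-1}$ be the exceptional curves of the minimal resolution of $\bC^2/\bZ_n$,
and let $C^1,\dots,C^{n-1}$ be the dual basis of $H^2$.
Maulik \cite[Theorem 1.1]{Mau} proved that for $\beta=d(E_p+\cdots+E_q)$ with $d\geq1$, for
$p\leq j_1,\dots,j_m\leq q$, and for $k_1+\cdots+k_m=g$,
\[
\Bigl\langle\prod_{i=1}^m\tau_{k_i}(C^{j_i})\Bigr\rangle_{g,\beta}
=(-1)^g\,2t\,d^{2g-3+m}\gamma_K,
\]
and that all other such invariants with $\beta\neq0$ vanish.
Weight $\tau_k(C^j)$ by $y_{j,k}$ and $E_j$ by $Q_j$.
The part of the stationary potential of the resolution with $\beta\neq0$ is then the series
\eqref{eqn:Phi} with $Q_p\cdots Q_q$ in place of $\xi^{q-p+1}$.
By Theorem \ref{thm:Main}, its continuation to $Q_1=\cdots=Q_{n-1}=\xi$ agrees with $F_g$ under
\eqref{eqn:Change}, up to terms of degree at most $3$.
This is the all genera stationary CRC in the form established in \cite{Zho}.

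\end{document}
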